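\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Lower bounds for faithful representations]{Lower bounds for faithful representations of Lie algebras and Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

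\begin{abstract}
Every finite-dimensional Lie algebra has a faithful finite-dimensional module, and so does every finite-dimensional complex Lie superalgebra. We show that neither statement holds with a bound that is polynomial in the dimension $n$, or even of the form $2^{o(\sqrt n)}$. The examples are explicit: Lie algebras in characteristic close to $\sqrt n$, and Lie superalgebras over any field of characteristic zero. In both families the smallest faithful module has dimension $2^{\Theta(\sqrt n)}$. Lie algebras over rings are also considered.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A finite-dimensional Lie algebra $\g$ can always be realized by matrices. This is due to Ado \cite{ado} in characteristic zero and to Iwasawa \cite{iwasawa} in positive characteristic. The same is true for Lie superalgebras in characteristic zero \cite{kac}. Write $\mu(\g)$ for the least dimension of a faithful $\g$-module. If the center of $\g$ is trivial, the adjoint module gives $\mu(\g)\le\dim\g$. In the presence of a center, the general constructions give far larger modules, and it is an old problem to decide whether this is necessary.

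The problem arose in Milnor's work on affine manifolds \cite{milnor}. Benoist \cite{benoist}, and Burde and Grunewald \cite{bg}, found Lie algebras of dimension $n$ with $\mu(\g)>n+1$. In the opposite direction, Burde \cite{burde} proved $\mu(\g)=O(2^n/\sqrt n)$ for nilpotent Lie algebras. We refer to \cite{burde,bm} for further upper bounds and for the question whether a polynomial bound exists. The published lower bounds that we are aware of are linear in $n$.

In this paper we answer the question negatively for the Ado--Iwasawa theorem, that is, for Lie algebras over arbitrary fields, and for Lie superalgebras over every field of characteristic zero. For large $n$ we construct an $n$-dimensional Lie algebra $\g$ and an $n$-dimensional Lie superalgebra $\g'$ such that
\[
\mu(\g)\ge 2^{(1-o(1))\sqrt n},\qquad \mu(\g')\ge 2^{\sqrt n/2}.
\]
The superalgebras are defined over $\mathbb Q$. The characteristic of the Lie algebras grows with $n$, so our results do not address ordinary Lie algebras over one fixed field. Nor do we claim that the exponent $1/2$ is optimal outside the two families.

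There are well-known reasons for a \emph{simple} module to be large, such as a non-zero $p$-character \cite{premet} or a typical highest weight \cite{penkov}. They do not suffice here, because a central element can act non-trivially on a module while killing all its composition factors. We therefore have to control arbitrary extensions. We prove that a certain central element acts semisimply on every small module. We then identify this element with the center of a Heisenberg algebra, which forces it to act nilpotently as well.

There are two sections. The first is concerned with the action of central elements on small modules. After the preliminaries of Subsection \ref{sec:prel}, we treat $\fsl_p$ in characteristic $p$ in Subsection \ref{sec:sl}. Subsection \ref{sec:cycle} contains an identity in the enveloping algebra of the queer superalgebra $\q(m)$, obtained as a homogeneous component of a factorization in the corresponding group. It is applied to modules in Subsection \ref{sec:queer}.

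The second section contains the main theorems. Subsection \ref{sec:lie} deals with Lie algebras and Subsection \ref{sec:super} with Lie superalgebras. In each case we also construct a faithful module showing that the lower bound is correct up to a constant in the exponent. In Subsection \ref{sec:rings} the same method shows that, over local Artinian rings, no bound in terms of the rank is possible.

We use freely the Poincar\'e--Birkhoff--Witt theorem and the representation theory of $\fsl_m$ in characteristic zero. Except in Subsection \ref{sec:rings}, Lie (super)algebras and their modules are finite-dimensional over a field $K$. Modules over a superalgebra are $\mathbb Z/2$-graded, and dimension means total dimension.

\section{Central elements and small modules}

\subsection{Preliminaries}\label{sec:prel}

A faithful module stays faithful after extending scalars, or after restricting to a subalgebra. So, when proving lower bounds for $\mu$, we may take $K$ algebraically closed, and we may add an abelian summand to adjust the dimension.

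\subsubsection{Heisenberg algebras}

For $r\ge1$, let $\h_r$ be the Lie algebra with basis $a_1,\dots,a_r,b_1,\dots,b_r,c$, whose only non-zero brackets are $[a_i,b_i]=-[b_i,a_i]=c$. The following fact is classical.

\begin{lemma}\label{lem:heis}
Let $V$ be an $\h_r$-module on which $c$ is not nilpotent. Then $K$ has characteristic $p>0$ and $\dim V\ge p^r$.
\end{lemma}

\begin{proof}
After extending scalars and passing to an eigenspace, we may assume that $V\ne0$ and that $c$ acts as a scalar $\lambda\neq0$. Consider the ordered monomials $a^\alpha b^\beta$. In characteristic $p$, keep only those with all exponents smaller than $p$. On linear combinations of these monomials, the commutators with $a_i$ and $b_i$ act as $\pm\lambda$ times the partial derivatives. A non-trivial linear relation of least degree among the corresponding operators would therefore be a constant, which is impossible. So the operators are linearly independent. In characteristic zero there are infinitely many of them, a contradiction. In characteristic $p$ we get $(\dim V)^2\ge p^{2r}$.
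\end{proof}

\subsubsection{Central products}

\begin{definition}
Let $\s$ be a Lie algebra or superalgebra whose center is spanned by a non-zero even element $z$. We set
\[
\s*\h_r:=(\s\oplus\h_r)/K(z-c).
\]
\end{definition}

This algebra has dimension $\dim\s+2r$, it contains $\s$ and $\h_r$, and its center is $Kz$. The next lemma will be used for the upper bounds.

\begin{lemma}\label{lem:glue}
Let $W$ be an $\s$-module. Let $s\in W$ and $\tau\in W^*$ be non-zero, even and $\s$-invariant, with $\tau(s)=0$. If $z\cdot w=\tau(w)s$ for all $w\in W$, then
\[
\mu(\s*\h_r)\le\dim W+\dim\s+3r.
\]
\end{lemma}

\begin{proof}
Add to $W$ a trivial even $\s$-module with basis $w_1,\dots,w_r$. For $w\in W$ put
\[
a_iw=0,\qquad a_iw_j=\delta_{ij}s,\qquad b_iw=\tau(w)w_i,\qquad b_iw_j=0.
\]
Since $s$ and $\tau$ are invariant, these operators compose to zero, in either order, with every element of $\s$. Moreover $a_ia_j=b_ib_j=b_ja_i=0$ and $a_ib_j=\delta_{ij}z$. We obtain an $(\s*\h_r)$-module on which $z\ne0$. Its direct sum with the adjoint module is faithful.
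\end{proof}

\subsection{The special linear algebra in characteristic $p$}\label{sec:sl}

In this subsection $K$ is algebraically closed of characteristic $p\ge3$. We write $E_{ij}$ for the matrix units. The identity matrix $z$ of size $p$ has trace zero, and it spans the center of $\fsl_p$.

\begin{proposition}\label{prop:sl}
Let $\rho$ be a representation of $\fsl_p$ on a space $V$ with $\dim V<2^{p-1}-1$. Then $\rho(x)^p=\rho(x^p)$ for all $x\in\fsl_p$. In particular, $\rho(z)$ is semisimple.
\end{proposition}

\begin{proof}
Put $\zeta(x)=\rho(x)^p-\rho(x^p)$. By Jacobson's formula \cite[Chapter V, \S7]{jacobson}, the expression $(x+y)^p-x^p-y^p$ is a universal Lie polynomial in $x$ and $y$. Hence $\zeta$ is additive, and clearly $\zeta(\lambda x)=\lambda^p\zeta(x)$. The algebra $\fsl_p$ is spanned by the matrices
\[
E_{ij},\qquad E_{ii}-E_{ij}+E_{ji}-E_{jj}\qquad(i\ne j),
\]
which are nilpotent of rank one. Suppose that $\zeta\neq0$. Then $\rho(e)^p\ne0$ for one such matrix $e$. After composing $\rho$ with a conjugation, we may assume that $e=E_{12}$.

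The matrices $E_{12},\dots,E_{1p}$ commute. Consider
\[
P=\rho(E_{12})\rho(E_{13})\cdots\rho(E_{1p}).
\]
For $i\ge2$ and $j\ge3$ we have $[E_{1i},E_{j2}]=\delta_{ij}E_{12}$. Taking successive commutators of $P$ with $\rho(E_{32}),\dots,\rho(E_{p2})$, we obtain $\rho(E_{12})^{p-1}\ne0$. Therefore $P\neq0$.

Let $\mathfrak t\subset\fsl_p$ be the diagonal subalgebra, and let $\varepsilon_i\in\mathfrak t^*$ be the diagonal entries. The space $V$ is the direct sum of its generalized weight spaces for $\mathfrak t$. Choose a generalized weight vector $v$, of weight $\lambda$, with $Pv\ne0$. For every $T\subseteq\{2,\dots,p\}$, the vector $\prod_{i\in T}\rho(E_{1i})v$ is non-zero, and it has generalized weight $\lambda+\alpha_T$, where
\[
\alpha_T=\sum_{i\in T}(\varepsilon_1-\varepsilon_i).
\]
A combination $\sum_ic_i\varepsilon_i$ vanishes on $\mathfrak t$ only if all the $c_i$ are equal. For $i\ge2$, the coefficient of $\varepsilon_i$ in $\alpha_T-\alpha_{T'}$ is $\mathbf 1_{T'}(i)-\mathbf 1_T(i)$. As $0,1,-1$ are distinct in $K$, the equality $\alpha_T=\alpha_{T'}$ with $T\neq T'$ forces one of the two sets to be empty and the other to be $\{2,\dots,p\}$. So $V$ has at least $2^{p-1}-1$ distinct weights, contrary to the hypothesis.

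We conclude that $\zeta=0$. Finally, $\rho(z)$ is annihilated by the separable polynomial $t^p-t$.
\end{proof}

\subsection{An identity for the queer superalgebra}\label{sec:cycle}

Now let $K$ be algebraically closed of characteristic zero, and let $m=2k\ge2$ be even. Let $\theta$ be an odd element with $\theta^2=1$. The \emph{queer Lie superalgebra} $\q=\q(m)$ is the associative superalgebra $M_m(K)\otimes K[\theta]$, equipped with the supercommutator. Its even part is $\mathfrak{gl}_m$, and its odd part has the basis $F_{ij}=E_{ij}\theta$. The center is spanned by the identity matrix $z$. Denote by $U$ the enveloping algebra of $\q$.

\begin{proposition}\label{prop:cycle}
Let $f:U\to K$ be a linear form such that $f(xu)=f(ux)=0$ for all $x\in\fsl_m$ and $u\in U$. Then
\begin{equation}\label{eq:cycle}
f\big(F_{12}F_{34}\cdots F_{m-1,m}\cdot F_{23}F_{45}\cdots F_{m,1}\big)=\pm\frac1m f(z).
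\end{equation}
\end{proposition}

The proof takes place in a group of matrices with Grassmann entries, which we describe first. Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be a finitely generated Grassmann algebra, with augmentation ideal $\Lambda^+$. Tensor products are taken with the sign rule. The even part of $\Lambda\otimes K[\theta]$ is the algebra
\[
\Gamma=\Gamma_0\oplus\Gamma_1,\qquad \Gamma_0=\Lambda_0,\quad\Gamma_1=\Lambda_1\theta.
\]
The elements of $\Gamma_0$ are central, and those of $\Gamma_1$ anticommute with each other. We call a matrix over $\Gamma$ \emph{even} or \emph{odd} if its entries lie in $\Gamma_0$ or in $\Gamma_1$, respectively. The even part $\n$ of $\Lambda^+\otimes\q$ is a nilpotent Lie algebra. It coincides with $M_m(\Gamma^+)$, where $\Gamma^+$ is the augmentation ideal of $\Gamma$, with the ordinary commutator.

An element $x\in\n$ has an exponential $e^x$ in $M_m(\Gamma)$ and an exponential $\Exp x$ in $\Lambda\otimes U$. Both are finite sums, and both satisfy the Baker--Campbell--Hausdorff formula. Hence $e^x\mapsto\Exp x$ is a well-defined group homomorphism on $1+M_m(\Gamma^+)$.

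For the rest of the subsection, $\Lambda$ has generators $\xi_1,\dots,\xi_m$, and indices are read modulo $m$. Put
\[
\omega=\xi_1\cdots\xi_m,\qquad y_i=\xi_iF_{i,i+1}\in\n,\qquad Y=\sum_{i\text{ odd}}y_i,\qquad Y'=\sum_{i\text{ even}}y_i.
\]
Think of $i$ as the label of the edge from $i$ to $i+1$ in a cycle with $m$ vertices. An \emph{arc} is a sequence $P=(i,i+1,\dots,i+\ell-1)$ of $\ell$ consecutive edges, with $1\le\ell\le m$. We write $y_P$ for the matrix product $y_i\cdots y_{i+\ell-1}$, and $\xi_P$ for $\xi_i\cdots\xi_{i+\ell-1}$. The parity of the matrix $y_P$ is that of $\ell$. For odd $\ell$,
\[
y_P=\pm\xi_PF_P,\qquad\text{where } F_P:=F_{i,i+\ell}.
\]
The $y_P$ span a nilpotent associative subalgebra $\mathcal P$ of $M_m(\Gamma)$.

\begin{lemma}\label{lem:factor}
There are an even $A\in\mathcal P$ and an odd $X\in\mathcal P$ such that $e^Ye^{Y'}=e^Ae^X$. Moreover, $\tr A=\pm\omega$.
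\end{lemma}

\begin{proof}
Let $g=e^Ye^{Y'}\in1+\mathcal P$, and let $\sigma$ be the algebra automorphism that changes the sign of odd matrices. Since $\sigma$ inverts $\sigma(g)^{-1}g$, the matrix
\[
X=\tfrac12\log\big(\sigma(g)^{-1}g\big)\in\mathcal P
\]
is odd. From $\sigma(g)=ge^{-2X}$ we see that $ge^{-X}$ is fixed by $\sigma$. So $A=\log(ge^{-X})$ is even.

As matrices, $Y^2=Y'^2=0$, so $g=1+Y+Y'+YY'$. Comparing even parts in $g=e^Ae^X$ gives
\[
1+YY'=e^A\cosh X.
\]
These are matrices over the commutative ring $\Gamma_0$, congruent to $1$ modulo a nilpotent ideal. On such matrices $\tr\log=\log\det$ turns products into sums. The entries of $X$ and of $X^{2j-1}$ anticommute, whence $\tr X^{2j}=-\tr X^{2j}=0$ for $j\ge1$. Thus $\tr\log\cosh X=0$, and
\[
\tr A=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\tr(YY')^j.
\]
For $j>k$ the matrix $(YY')^j$ is zero. For $j\le k$ it is the sum of the $y_P$ over the $k$ arcs of length $2j$ that start at an odd vertex. Its trace vanishes for $j<k$. For $j=k$, the $k$ summands have the same trace $(\xi_1\theta)\cdots(\xi_m\theta)=\pm\omega$, because a product of two elements of $\Gamma_1$ is central. The factors $k$ and $1/k$ cancel.
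\end{proof}

Let $f$ be as in Proposition \ref{prop:cycle}. We extend it to $\Lambda\otimes U$ by $f(a\otimes u)=af(u)$.

\begin{lemma}\label{lem:odd}
If $X\in\mathcal P$ is odd, then $f(\Exp X)=f(1)$.
\end{lemma}

\begin{proof}
We have $f([x,u])=0$ for $x\in\fsl_m$ by hypothesis, and for $x=z$ trivially. Since $U$ is a union of finite-dimensional rational $GL_m$-modules, $f$ is invariant under the adjoint action of $GL_m$.

The element $X$ is a linear combination of the $\xi_PF_P$, with $P$ of odd length. The corresponding $\xi_P$ anticommute, and $\xi_P\xi_{P'}=0$ when $P$ and $P'$ share an edge. So, for $r\ge1$, the $r$-th power of $X$ in $\Lambda\otimes U$ is a linear combination of elements $\xi_{P_1}\cdots\xi_{P_r}\otimes u$, where
\[
u=\sum_{\pi\in S_r}\sgn(\pi)\,F_{P_{\pi(1)}}\cdots F_{P_{\pi(r)}}
\]
and $P_1,\dots,P_r$ are arcs of odd length, no two of which share an edge. We claim that $f(u)=0$.

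Let $S\ne\emptyset$ be the set of all edges of these arcs. The weight of $u$ under the diagonal torus of $GL_m$ is $\sum_{i\in S}(\varepsilon_i-\varepsilon_{i+1})$. If $S$ is not the whole cycle, this weight is non-zero, and $f(u)=0$.

Otherwise the arcs tile the cycle. Their lengths are odd and $m$ is even, so $r$ is even. After renumbering, the $F_{P_j}$ are $F_{i_1i_2},F_{i_2i_3},\dots,F_{i_ri_1}$, with $i_1,\dots,i_r$ distinct. The permutation matrix of the cycle $(i_1\,i_2\cdots i_r)$ permutes these $r$ elements cyclically. A cycle of even length is an odd permutation, so this matrix sends $u$ to $-u$. Again $f(u)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cycle}]
Take $A$ and $X$ from Lemma \ref{lem:factor}. Write $A=A_0\pm\frac1m\omega z$ with $A_0\in(\Lambda_0\cap\Lambda^+)\otimes\fsl_m$. Since $z$ is central and $\omega\Lambda^+=0$,
\[
\Exp Y\,\Exp Y'=\Exp A\,\Exp X=\Exp A_0\,\Exp X\pm\tfrac1m\omega z.
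\]
The form $f$ vanishes on $A_0\cdot(\Lambda\otimes U)$. Together with Lemma \ref{lem:odd}, this gives
\begin{equation}\label{eq:group}
f(\Exp Y\,\Exp Y')=f(1)\pm\tfrac1m f(z)\,\omega.
\end{equation}
In $\Lambda\otimes U$, each $y_i$ has square zero, and $y_i$ commutes with $y_j$ when $i-j$ is even. Therefore
\[
\Exp Y\,\Exp Y'=\prod_{i\text{ odd}}(1+y_i)\prod_{i\text{ even}}(1+y_i).
\]
The homogeneous component of \eqref{eq:group} of degree $m$ in the $\xi_i$ is \eqref{eq:cycle}.
\end{proof}

\subsection{Small modules over the queer superalgebra}\label{sec:queer}

We keep the assumptions of the previous subsection on $K$ and $m$.

\begin{proposition}\label{prop:queer}
Let $V$ be a $\q(m)$-module with $\dim V<3^{m/2}/\sqrt{m+1}$. Then $z$ acts semisimply on $V$.
\end{proposition}

\begin{proof}
Let $z_s+\nu$ be the Jordan decomposition of the action of $z$, and suppose that $\nu\neq0$. Both parts are polynomials in this action, so they are even and commute with $\q$. Thus $V'=V/\nu V$ is a $\q$-module, on which $z$ acts as $z_s$.

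The Lie algebra $\fsl_m\oplus Kz_s$ acts completely reducibly on $V$. Choose an even section $T:V'\to V$ of the projection that is equivariant for it. Regard $T$ as an element of the $\q$-module $H=\Hom(V',V)$. It is $\fsl_m$-invariant, and $z\cdot T=\nu\circ T$. The latter is not zero. Indeed, $V=T(V')+\nu V$, so $\nu\circ T=0$ would give $\nu V=\nu^2V$, and then $\nu=0$ by nilpotency.

So $z\cdot T$ is a non-zero $\fsl_m$-invariant vector. By complete reducibility, there is an $\fsl_m$-invariant $\lambda\in H^*$ with $\lambda(z\cdot T)=1$. Proposition \ref{prop:cycle} applies to $f(u)=\lambda(u\cdot T)$, and shows that
\[
F_{23}F_{45}\cdots F_{m,1}\cdot T\neq0.
\]
The $k$ factors have disjoint pairs of indices. Applying only the last $j$ of them, for $0\le j\le k$, we get a non-zero vector whose weight has $j$ coordinates equal to $1$, $j$ coordinates equal to $-1$, and all other coordinates zero. The $\fsl_m$-weights of $H$ are stable under permutations. Hence every vector in $\{-1,0,1\}^m$ with sum zero is a weight of $H$, and different vectors give different weights.

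Let $c_j$ be the number of vectors in $\{-1,0,1\}^k$ with sum $j$. Then $c_j=c_{-j}$, and the Cauchy--Schwarz inequality yields
\[
(\dim V)^2\ge\dim H\ge\sum_{j=-k}^kc_j^2\ge\frac{(3^k)^2}{2k+1}=\frac{3^m}{m+1}.
\]
This contradicts the hypothesis.
\end{proof}

\section{Examples and applications}

\subsection{Lie algebras}\label{sec:lie}

\begin{theorem}\label{thm:lie}
Let $K$ be any field of characteristic $p\ge3$. The Lie algebra $\g=\fsl_p*\h_p$ has dimension $p^2+2p-1$, and
\[
2^{p-1}-1\le\mu(\g)\le4^p.
\]
\end{theorem}

\begin{proof}
For the lower bound we may assume that $K$ is algebraically closed. Let $V$ be a $\g$-module with $\dim V<2^{p-1}-1$. By Proposition \ref{prop:sl}, $z$ acts semisimply. Since $\dim V<p^p$, it acts nilpotently by Lemma \ref{lem:heis}. So it acts as zero, and $V$ is not faithful.

For the upper bound, let $\fsl_p$ act on $K[x_1,\dots,x_p]$ by derivations, via $E_{ij}\mapsto x_i\partial_j$. Let $S$ be the submodule of forms of degree $p$, and set
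\[
\gamma(D)=x_1^{p-1}D(x_1)\in S,\qquad D\in\fsl_p.
\]
The Leibniz rule gives $D\gamma(D')-D'\gamma(D)=\gamma([D,D'])$. Therefore $W=S\oplus Ku$ is a module, with $D\cdot u=\gamma(D)$. The vector $s=x_1^p$ is invariant, and so is the linear form $\tau$ with $\tau(S)=0$ and $\tau(u)=1$. The element $z$ acts on $S$ as $p=0$, and $z\cdot u=s$. By Lemma \ref{lem:glue},
\[
\mu(\g)\le\binom{2p-1}{p}+p^2+3p\le4^p.\qedhere
\]
\end{proof}

\begin{remark}
The cocycle $\gamma$ is the contraction with the closed form $x_1^{p-1}dx_1$. The module $W$ is closely related to the extension of Frobenius twists, through the $p$-th symmetric and divided powers, that appears in \cite{fs}.
\end{remark}

\begin{corollary}\label{cor:lie}
As $n\to\infty$, there are $n$-dimensional Lie algebras $\g$ over finite prime fields with $\mu(\g)\ge2^{(1-o(1))\sqrt n}$. In particular, the Ado--Iwasawa theorem admits no bound of the form $2^{o(\sqrt n)}$ that is independent of the field.
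\end{corollary}

\begin{proof}
Let $p$ be the largest prime with $(p+1)^2\le n$. By the prime number theorem, $p=(1-o(1))\sqrt n$. Add an abelian summand to the algebra of Theorem \ref{thm:lie}, taken over $\mathbb F_p$.
\end{proof}

\subsection{Lie superalgebras}\label{sec:super}

For superalgebras there is no need to vary the field.

\begin{theorem}\label{thm:super}
Let $K$ be any field of characteristic zero, and let $m\ge2$ be even. The Lie superalgebra $\g=\q(m)*\h_1$ has dimension $2m^2+2$, and
\[
\frac{3^{m/2}}{\sqrt{m+1}}\le\mu(\g)\le64^m.
\]
\end{theorem}

\begin{proof}
On a faithful module, $z$ is non-zero, and it is nilpotent by Lemma \ref{lem:heis}. So it is not semisimple. After extending scalars, the lower bound follows from Proposition \ref{prop:queer}.

For the upper bound we use the notation $\Gamma$, $\n$, $\Exp$ of Subsection \ref{sec:cycle}, with $\Lambda$ ranging over all finitely generated Grassmann algebras over $K$. Write $g\in1+M_m(\Gamma^+)$ as the sum $g_0+g_1$ of an even and an odd matrix, and put
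\[
\varphi(g)=\tr\log g_0.
\]
The function $x\mapsto\varphi(e^x)$ is an even formal power series on $\q$. Symmetrization identifies $U$ with the supersymmetric algebra of $\q$. So there is a unique even linear form $f$ on $U$ such that $f(\Exp x)=\varphi(e^x)$ for all $\Lambda$ and all $x\in\n$. Let
\[
W=U/\{u\in U: f(Uu)=0\}.
\]
This is a $\q$-module, whose dimension is the rank of the bilinear form $(u,u')\mapsto f(uu')$. We have $f(\Exp x\,\Exp x')=\varphi(e^xe^{x'})$. Therefore the rank is at most $N$ whenever $\varphi(gh)$ is a sum of $N$ products of a series in $g$ by a series in $h$.

From $(gh)_0=g_0h_0+g_1h_1$ we obtain
\begin{equation}\label{eq:phi}
\varphi(gh)=\varphi(g)+\varphi(h)+\tr\log(1+BC),\qquad B=g_0^{-1}g_1,\quad C=h_1h_0^{-1}.
\end{equation}
Treat the entries of $B$ and $C$ as independent anticommuting variables, and let $L$ and $L'$ be two copies of $K^m$. Then
\[
\tr(BC)^j=\pm\sum B_{i_1l_1}\cdots B_{i_jl_j}\,C_{l_1i_2}\cdots C_{l_ji_1}
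\]
can be read as an endomorphism of $\bigwedge^j(L\otimes L')$, and we need to bound its rank. Up to a non-zero scalar, this endomorphism is $e(\kappa\otimes1)e$. Here $e$ is the antisymmetrizer on $(L\otimes L')^{\otimes j}$, and $\kappa$ is a $j$-cycle acting on $L^{\otimes j}$. The expression does not change if $\kappa$ is conjugated in $S_j$, so we may replace $\kappa$ by the average of its conjugacy class. Now use the dual Cauchy formula
\[
\textstyle\bigwedge^j(L\otimes L')=\bigoplus_{\lambda\vdash j}S_\lambda L\otimes S_{\lambda'}L'.
\]
The average acts on the summand of $\lambda$ as $\chi_\lambda(\kappa)/\chi_\lambda(1)$. By the Murnaghan--Nakayama rule, this vanishes unless $\lambda$ is a hook (see \cite[Chapter I]{macdonald} for both facts).

For a hook $\lambda=(a+1,1^b)$, the space $S_\lambda L$ embeds in $S^aL\otimes\bigwedge^{b+1}L$, and $\lambda'=(b+1,1^a)$. Only hooks with $a,b<m$ contribute. Summing over all $j$ in \eqref{eq:phi}, we find
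\[
\dim W\le2+\Bigg(\sum_{a=0}^{m-1}\binom{m+a-1}{a}\binom m{a+1}\Bigg)^2\le2+\big(4^{m-1}2^m\big)^2.
\]

It remains to identify the action of $z$. Let $\epsilon:U\to K$ be the augmentation. For even $t\in\Lambda^+$ we have $\varphi(e^{tz}g)=\varphi(g)+mt$, which means that $f(zu)=m\,\epsilon(u)$ for all $u\in U$. It follows that $\epsilon$ descends to an invariant form $\tau$ on $W$. It also follows that $zu$ and $\epsilon(u)z$ have the same class in $W$. The class $s$ of $z$ is thus invariant, and it is non-zero because $f(z)=m$. Finally $\tau(s)=0$ and $z\cdot w=\tau(w)s$. Lemma \ref{lem:glue} gives
\[
\mu(\g)\le\tfrac1{16}64^m+2m^2+5\le64^m.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:super}
For all sufficiently large $n$, there is an $n$-dimensional Lie superalgebra $\g$ over $\mathbb Q$ such that $\mu(\g\otimes K)\ge2^{\sqrt n/2}$ for every field $K$ of characteristic zero.
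\end{corollary}

\begin{proof}
Take the largest even $m$ with $2m^2+2\le n$, and add an abelian summand to $\q(m)*\h_1$. Then $m=\sqrt{n/2}-O(1)$. The lower bound in Theorem \ref{thm:super} is $2^{c\sqrt n-O(\log n)}$, with $c=(\log_23)/\sqrt8>1/2$.
\end{proof}

\subsection{Lie algebras over rings}\label{sec:rings}

The Ado--Iwasawa theorem extends to Lie algebras that are free of finite rank over a principal ideal domain \cite{weigel}. We close by applying our method to rings with nilpotents. The family that we use is a degeneration of $\mathfrak{gl}_2$, similar to the families studied by Douady and Lazard in connection with integration \cite{dl}.

Let $K$ have characteristic zero. Let $\mathfrak a$ be the Lie algebra over $K[t]$ with basis $e,f,h,a,b,z$, whose non-zero brackets are determined by
\[
[h,e]=2e,\qquad[h,f]=-2f,\qquad[e,f]=th+z,\qquad[a,b]=z.
\]

\begin{lemma}\label{lem:rings}
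In every representation of $\mathfrak a\otimes_{K[t]}K[[t]]$ on a free $K[[t]]$-module of finite rank, the matrix of $z$ is divisible by $t$.
\end{lemma}

\begin{proof}
We identify elements with their matrices and work over $K((t))$. The elements $e$, $H=h+z/t$ and $f/t$ satisfy the relations of $\fsl_2$. So $H$ is semisimple, with integer eigenvalues. By Lemma \ref{lem:heis}, $z$ is nilpotent, and it commutes with $H$. Therefore $h=H-z/t$ is the Jordan decomposition of $h$. As the eigenvalues of $h$ are integers, its nilpotent part is $Q(h)$ for a polynomial $Q$ with rational coefficients. Hence $z=-t\,Q(h)$.
\end{proof}

\begin{theorem}\leavevmode
\begin{enumerate}
\item Let $R=K[[t]][\delta]/(\delta^2,t\delta)$. The Lie algebra $\mathfrak a\otimes_{K[t]}R$, which is free of rank $6$, has no faithful representation on a free $R$-module of finite rank.
\item For every $d$ there is $N_0$ such that, for $N\ge N_0$, the Lie algebra $\mathfrak a/t^N\mathfrak a$ has no faithful representation on a free $K[t]/(t^N)$-module of rank at most $d$.
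\end{enumerate}
\end{theorem}

\begin{proof}
(1) Reduce a representation modulo $\delta$ and apply Lemma \ref{lem:rings}. The entries of $z$ lie in the ideal $(t,\delta)$. So the non-zero element $\delta z$ acts as zero.

(2) Suppose that such representations exist for infinitely many $N$. Adding trivial summands, we may assume that they have rank $d$. In each of them $t^{N-1}z\ne0$, so some entry of $z$ is invertible. We may assume that it is always the same entry. The bracket relations, together with the invertibility of that entry, form a finite system of polynomial equations over $K[[t]]$ that is solvable modulo every power of $t$. By Greenberg's theorem \cite{greenberg}, every such system is solvable in $K[[t]]$. This contradicts Lemma \ref{lem:rings}.
\end{proof}

\end{document}
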